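\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Qpa}{\overline{\mathbb Q}_p}
\newcommand{\D}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\Tf}{\textup{(T$_{\mathrm{fin}}$)}}
\newcommand{\Ti}{\textup{(T$_{\infty}$)}}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Theorem}
\theoremstyle{definition}
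\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tate modules of abelian varieties over $\Qp$]{Tate modules of abelian varieties over $\Qp$:\\ a short proof of Volkov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Among the $p$-adic Galois representations of $\Qp$ that are crystalline over a tame extension, Volkov determined those which are Tate modules of abelian varieties over $\Qp$. We give a short proof of her theorem by working up to isogeny throughout, with the Weil group acting on the special fibre by quasi-isogenies. The construction does not use tameness, so it also gives a criterion for every potentially crystalline representation and every $p$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $p$ be a prime and $G=\Gal(\Qpa/\Qp)$. Every abelian variety $\cA$ over $\Qp$ has a rational Tate module $V_p(\cA)$, and one would like to recognise these among the $p$-adic representations of $G$. Let $V\neq 0$ be a representation whose restriction to a finite Galois extension $K$ is crystalline, and let $K_0$ be the largest unramified subextension of $K$. Fontaine's theory attaches to $V$ a filtered $(\varphi,G)$-module $(D,\Fil)$ and a $K_0$-linear representation $\Delta$ of the Weil group. For tame $K$, Volkov~\cite{Vo2} singled out four properties:
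\begin{itemize}
\item[(1)] Some geometric Frobenius element is semisimple on $\Delta$, with a $p$-Weil polynomial as characteristic polynomial (see~\ref{sec:repn})
\item[(2)] The character of $\Delta$ is $\Q$-valued, and $\Delta$ is of Tate type (see definition~\ref{tatedefn})
\item[(3)] $(D,\Fil)$ carries a perfect alternating pairing with values in $K_0\{-1\}$
\item[(4)] The jumps of the filtration are $0$ and $1$.
\end{itemize}

\begin{mthm}[see theorem~\ref{mainthm}]
Suppose $K/\Qp$ is tame. Then $V$ is the Tate module of an abelian variety over $\Qp$ if and only if $(1)$, $(2)$, $(3)$, and $(4)$ hold.
\end{mthm}

For $p\neq 2$ this is \cite{Vo2} Thm.5.8, which builds on the case of elliptic curves~\cite{Vo1}. Volkov later observed in~\cite{Vo3} that Kisin's work removes the restriction on $p$. Wild potential good reduction has been worked out by Bosco for elliptic curves over $\Q_3$~\cite{Bo}. The aim of this paper is a simpler proof of the theorem. The proof applies unchanged to wild $K$, once Tate type is expressed through local Schur indices. One case omitted in the original definition of Tate type is supplied along the way (remark~\ref{fieldrem}).

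\medskip
We keep Volkov's general plan: find the special fibre, polarise it, lift it, and descend. In~\cite{Vo2} the special fibre is a ``Galois pair'', made of an abelian variety over $\F_p$ and a group of automorphisms of a base change. We ask for much less, namely an abelian variety over the residue field of $K$, with Dieudonn\'e module $D$, on which the Weil group acts by quasi-isogenies. We call this a model of $D$. Three short arguments then prove the theorem.

First, the existence of a model amounts to the existence of a module of given dimension over one central simple algebra. This is a local question. Above $p$ there is nothing to compute, because $D$ itself supplies the local module, and at the other places one reads off Tate type. Second, invariant polarisations are obtained by averaging, and a $p$-adic square root moves one of them onto the pairing given by $(3)$. This allows the model to be lifted to an abelian variety over $K$. Third, the Weil restriction of the lift to $\Qp$ contains $V$ in its Tate module, and a one-line identity shows that the projector onto $V$ is algebraic.

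Thus we need neither Galois pairs and maximal orders, nor the $p$-adic invariants of Honda-Tate algebras, nor the extension theory of involutions, nor the descent theorem of~\cite{Vo1}. We use no result of \cite{Vo1} or~\cite{Vo2}. The general theorems that we quote are stated in~\ref{sec:known}; for odd $p$ they are all inputs to the original proof as well.

\medskip
Several ideas are borrowed. Splitting the algebra spanned by the Weil group into simple factors, and embedding these in Honda-Tate algebras by a local-global principle, is done in~\cite{Vo2} for tame $K$. Our module-theoretic treatment is close to Kottwitz's description of abelian varieties with an action of a simple algebra (\cite{Ko} \S\S3, 10). Approximating the given pairing $p$-adically by polarisations is the idea of \cite{Vo2} Lemma~5.5, credited there to B\"ultel. The action of the Weil group on the special fibre goes back to Serre and Tate~\cite{Se-Ta}. Descending up to isogeny by splitting a Weil restriction is a device of Ribet (\cite{Ri} \S8), also used in~\cite{PVZ}.

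\medskip
Section~\ref{sec:pgr} fixes the notation, states the quoted results, and introduces models. Section~\ref{sec:finite} decides when a model exists (theorem~\ref{modelthm}) and compares the answer with Tate type in~\ref{sec:tate}. Section~\ref{sec:local} treats polarisations in~\ref{sec:pol}, lifting in~\ref{sec:lift}, and descent in~\ref{sec:desc}. The theorem is deduced in~\ref{sec:thm}.

\section{Potential good reduction}
\label{sec:pgr}

\subsection{Representations}
\label{sec:repn}
Throughout, $K/\Qp$ is a finite Galois extension, not necessarily tame, with group $\Gamma$, ring of integers $O_K$, ramification index $e$, and residue field $k$ of order $q=p^f$. We put $G_K=\Gal(\Qpa/K)$ and write $\sigma$ for the Frobenius of $K_0$. Unadorned tensor products are over $\Q$.

By a $\varphi$-module we mean a finite dimensional $K_0$-vector space with a $\sigma$-semilinear bijection $\varphi$. A $(\varphi,G)$-module has in addition a semilinear action of $G$ which factors through $\Gamma$ and commutes with $\varphi$. The object $K_0\{-1\}$ is $K_0$ with Frobenius $p\sigma$ and, when filtrations matter, a single jump in degree $1$. We put $D^{\vee}=\Hom_{K_0}(D,K_0\{-1\})$ and write $u^{\vee}$ for the transpose of a map $u$. A map $\beta:D^{\vee}\to D$ is antisymmetric if $\beta^{\vee}=-\beta$.

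The contravariant functor
$$\D(V)=\Hom_{\Qp[G_K]}(V,B_{\mathrm{cris}})$$
from representations of $G$ crystalline over $K$ to filtered $(\varphi,G)$-modules is exact and fully faithful, and $\D(V^*(1))=\D(V)^{\vee}$ (\cite{Fo3}). So $(3)$ says that there is a $G$-isomorphism $\xi:V\to V^*(1)$ with $\D(\xi)$ antisymmetric, that is, a symplectic form on $V$ with values in $\Qp(1)$.

\medskip
Let $W\subset G$ be the Weil group, $I$ the inertia group, and $W_K=W\cap G_K$, so that $W/W_K=\Gamma$. Let $\upsilon:W\to\Z$ take the value $-1$ on geometric Frobenius elements. The Weil representation $\Delta$ of a $(\varphi,G)$-module $D$ is the space $D$ with the $K_0$-linear action
$$\rho(w)=w\,\varphi^{-\upsilon(w)}\qquad(w\in W).$$
Each $\rho(w)$ is an automorphism of the $\varphi$-module $D$. If $D'$ is another $(\varphi,G)$-module and $u:D\to D'$ is merely a morphism of $\varphi$-modules, then
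\begin{equation}
\label{conj}
w\,u\,w^{-1}=\rho'(w)\,u\,\rho(w)^{-1}\qquad(w\in W).
\end{equation}
Put $\pi=\varphi^f$. It generates $\rho(W_K)$ and is central in $\rho(W)$. If $\phi\in\rho(W)$ is the image of any geometric Frobenius element, then
\begin{equation}
\label{power}
\phi^{ef}=\pi^e .
\end{equation}

An algebraic integer is a $q$-Weil number if its image under every complex embedding has modulus $\sqrt q$. A $p$-Weil polynomial is a monic polynomial over $\Z$ whose roots are $p$-Weil numbers and in which $X^2-p$ occurs to an even power.

\subsection{Quoted results}
\label{sec:known}
For a $p$-divisible group $\mathcal H$ over $k$ let $D(\mathcal H)$ be its contravariant Dieudonn\'e module with $p$ inverted. This functor to $\varphi$-modules is fully faithful on the isogeny category (\cite{Fo1}). For an abelian variety $A/k$ with $p$-divisible group $A(p)$ put $D(A)=D(A(p))$. We write $\Hom^{\circ}=\Q\otimes_{\Z}\Hom$, and call a map $D(A')\to D(A)$ {\em algebraic} if it comes from $\Hom^{\circ}(A,A')$. We have $D(A^{\vee})=D(A)^{\vee}$, and $D(\mu^{\vee})=-D(\mu)^{\vee}$ for $\mu:A\to A^{\vee}$ (\cite{Od}).

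\begin{itemize}
\item[(K1)] The functor $V_p$ is an equivalence from $p$-divisible groups over $O_K$ up to isogeny to crystalline representations of $G_K$ whose filtered module has jumps in $\{0,1\}$. There is an identification of $\varphi$-modules $\D(V_p(\cG))=D(\cG_k)$, compatible with duality and functorial in the pair $(K,\cG)$. (See \cite{Ta2}, \cite{Fo2}, and \cite{Br} Thm.5.3.2 for $p\neq2$ or \cite{Ki} Thm.0.3 for all $p$.)

\item[(K2)] An abelian variety over $K$ whose Tate module is crystalline has good reduction (\cite{Co-Io}).

\item[(K3)] The functor $\cA\mapsto(\cA_k,\cA(p))$ from abelian schemes over $O_K$ to pairs $(A/k,\,\cG/O_K)$ equipped with an isomorphism $A(p)\simeq\cG_k$ is fully faithful. A pair lies in its essential image if $A$ has a polarisation $\lambda$ such that $\lambda(p)$ lifts to a map from $\cG$ to its dual. (This is the Serre-Tate theorem, \cite{Ka} 1.2.1, with Grothendieck's algebraisation, \cite{Gr} 5.4.1 and 5.4.5.)

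\item[(K4)] For abelian varieties over $k$ we have $\Qp\otimes\Hom^{\circ}(A,A')=\Hom_{\varphi}(D(A'),D(A))$. Algebraic endomorphisms of $D(A)$ have rational trace. The Frobenius endomorphism of $A$ induces $\varphi^f$, which is semisimple with $q$-Weil numbers as eigenvalues (\cite{Ta1}, \cite{Wa-Mi}).

\item[(K5)] Given a $q$-Weil number $\pi$, there is a simple abelian variety $B/k$ whose Frobenius has the same minimal polynomial as $\pi$. Any abelian variety over $k$ whose Frobenius has this minimal polynomial is isogenous to a power of $B$. The division algebra $\End^{\circ}(B)$ has centre $F=\Q(\pi)$ and degree $2\dim B/[F:\Q]$. It is split at the finite places prime to $p$ and nonsplit at the real places (\cite{Ta3}).
\end{itemize}

We also use the basic theory of central simple algebras (\cite{Re}). Modules over a central simple $L$-algebra $S$ are determined by their dimension, and there is one of $L$-dimension $m\deg S$ exactly when $\ind S$ divides $m$. If $L$ is a number field then $\ind S$ is the least common multiple of the indices of the $S_v=L_v\otimes_LS$. In a cyclic algebra $(M/L,\tau,a)$ we allow the Galois $L$-algebra $M$ to be a product of $t$ copies of a field $M_1$; it is then $\Mat_t\bigl((M_1/L,\tau^t,a)\bigr)$. Over a local field its index is the order of $a$ modulo norms from $M$.

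\subsection{Models}
\label{sec:models}

\begin{defn}
\label{modeldefn}
A {\em model} of a $(\varphi,G)$-module $D$ is an abelian variety $A/k$ with an isomorphism of $\varphi$-modules $D\simeq D(A)$ under which $\rho(w)$ is algebraic for every $w\in W$.
\end{defn}

\begin{lem}
\label{redlem}
Let $\cB$ be an abelian variety over $\Qp$ with good reduction over $K$. Then the reduction $B/k$ of $\cB_K$ is a model of $\D(V_p(\cB))$.
\end{lem}

\begin{proof}
Let $w\in W$. Replacing it by its inverse, we may suppose $\upsilon(w)\leq0$. The automorphism of the scheme $\cB_K$ defined by $w$ extends to the N\'eron model. It thus gives an automorphism of the scheme $B$ lying over $\sigma^{\upsilon(w)}$, which acts on $D(B)$ as $w$ by the functoriality in (K1). The absolute Frobenius of $B$ lies over $\sigma$ and acts as $\varphi$. Composing the former with the $(-\upsilon(w))$-th power of the latter gives a $k$-isogeny $B\to B$ inducing $\rho(w)$.
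\end{proof}

\section{Representations arising from abelian varieties over finite fields}
\label{sec:finite}

\subsection{The algebra of a Weil representation}
\label{sec:alg}
Call a $(\varphi,G)$-module $D$ {\em $\Q$-pure} if $\pi$ is semisimple, its eigenvalues are $q$-Weil numbers, and $\tr\rho(w)\in\Q$ for all $w\in W$. For such a $D$ put
$$R=\Q[\rho(W)]\subseteq\End_{\varphi}(D).$$
This algebra is finitely generated as a $\Q[\pi]$-module, hence finite dimensional over $\Q$. It is also semisimple. Indeed $\Delta$ is semisimple, being so on the finite index subgroup $W_K$, and is therefore killed by the nilpotent ideal that the radical of $R$ spans in $K_0\otimes R$.

The primitive central idempotents of $R$ commute with $\varphi$ and $G$. They decompose $D$ into $(\varphi,G)$-submodules, which we call its {\em components}. These are again $\Q$-pure, because all elements of $R$ have rational trace.

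\begin{lem}
\label{freelem}
If a number field $L$ acts with rational traces on a finite dimensional $K_0$-vector space, then this space is free over $K_0\otimes L$.
\end{lem}

\begin{proof}
Extend scalars along an embedding $K_0\hookrightarrow\C$, and let $a_{\iota}$ be the multiplicity of $\iota:L\to\C$. The trace $\sum a_{\iota}\iota$ is invariant under $\Aut(\C)$. The $\iota$ are linearly independent and are permuted transitively, so the $a_{\iota}$ are all equal.
\end{proof}

When we consider a single component we again write $D$ for it and $R$ for its algebra, which is now simple. Let $L$ be the centre of $R$ and $d$ its degree. By lemma~\ref{freelem} all simple modules over $\C\otimes R=\prod_{\iota}\Mat_d(\C)$ occur in $\C\otimes_{K_0}D$ with the same {\em multiplicity} $m$, and
\begin{equation}
\label{dim}
\dim_{K_0}D=md\,[L:\Q].
\end{equation}
We say that a $\Q$-pure module satisfies one of the following conditions if each of its components does:
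\begin{itemize}
\item[\Tf] $\ind R_v$ divides $m$ for every finite place $v\nmid p$ of $L$
\item[\Ti] $m$ is even if $R$ splits at some real place of $L$.
\end{itemize}

\begin{lem}
\label{reallem}
A $\Q$-pure module $D$ with a perfect alternating pairing of $(\varphi,G)$-modules $D\times D\to K_0\{-1\}$ satisfies \Ti.
\end{lem}

\begin{proof}
Let $W$ act on $U=\C\otimes_{K_0}D$ by $p^{\upsilon(w)/2}\rho(w)$. This representation is semisimple and symplectic. Suppose that a component of multiplicity $m$ has $R_v\simeq\Mat_d(\R)$. Then $v$ defines an irreducible constituent $\tau$ of $U$, of multiplicity $m$, which is realisable over $\R$. As $\pi$ maps to $\pm\sqrt q$ in $L_v=\R$, we have $\tau(W_K)\subseteq\{\pm1\}$. So $\tau$ has finite image and preserves a nondegenerate symmetric form. Since $\tau$ is self-dual, the symplectic form is nondegenerate on the isotypic part $\tau\otimes_{\C}\C^m$. By Schur's lemma it is there the product of the symmetric form and a form on $\C^m$. The latter is nondegenerate and alternating, so $m$ is even.
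\end{proof}

\subsection{Existence of models}
\label{sec:exist}

\begin{thm}
\label{modelthm}
A $(\varphi,G)$-module $D$ has a model if and only if it is $\Q$-pure and satisfies \Tf\ and \Ti.
\end{thm}

\begin{proof}
By (K4) a module with a model is $\Q$-pure, so assume that $D$ is. In any model the idempotents of $R$ are algebraic and cut out isogeny factors. Hence $D$ has a model if and only if all its components do, and we may take $R$ simple.

Then $F=\Q[\pi]$ is a subfield of $L$. Let $B$ be as in (K5), let $E=\End^{\circ}(B)^{\mathrm{op}}$ be the $F$-algebra of algebraic endomorphisms of $D(B)$, and let $\delta$ be its degree. Both $D$ and $D(B)$ are modules over
$$\Lambda=\bigoplus_{0\leq i<f}(K_0\otimes F)\,\varphi^i,\qquad \varphi x=(\sigma\otimes1)(x)\,\varphi,\quad\varphi^f=\pi,$$
which is a product of cyclic algebras of degree $f$, one over each $p$-adic completion of $F$. Put
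$$S=R\otimes_FE^{\mathrm{op}}\qquad\text{and}\qquad C=R\otimes_F\Lambda=\prod_{v\mid p}C_v .$$
Here $S$ is central simple of degree $d\delta$ over $L$, and $C_v$ is central simple of degree $df$ over $L_v$. Since $R$ commutes with $K_0$ and $\varphi$, the space $D=\bigoplus_{v\mid p}D_v$ is a $C$-module. Lemma~\ref{freelem} and \eqref{dim} give
\begin{equation}
\label{dimv}
\dim_{L_v}D_v=mdf\qquad(v\mid p).
\end{equation}
We claim that the following are equivalent:
\begin{itemize}
\item[(a)] $D$ has a model
\item[(b)] there are an integer $t$ with $2\dim B^t=\dim_{K_0}D$ and a homomorphism of $F$-algebras $R\to\Mat_t(E)$
\item[(c)] $\ind S$ divides $m$.
\end{itemize}

A model is isogenous to a power of $B$ by (K5), so (a) implies (b). Conversely, (b) makes $D(B^t)$ a $C$-module on which $R$ acts by algebraic endomorphisms. These have rational traces, so \eqref{dimv} holds for $D(B^t)$ too. Hence $D\simeq D(B^t)$ as $C$-modules, which gives (a).

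Next, a homomorphism of $F$-algebras $R\to\Mat_t(E)$ is the same as an $S$-module structure on the right $E$-vector space $E^t$. Its $L$-dimension is $t\delta^2/[L:F]$. The condition on $t$ in (b) reads $t\delta=md\,[L:F]$, so it says that this dimension is $md\delta=m\deg S$. Thus (b) and (c) are equivalent.

\medskip
It remains to test (c) at each place $v$ of $L$.

If $v\mid p$ the condition always holds. Indeed $\Qp\otimes E=\End_{\Lambda}(D(B))$ by (K4), so $\Qp\otimes E^{\mathrm{op}}$ and $\Lambda$ are Brauer equivalent factor by factor. Therefore $\ind S_v=\ind C_v$, and this divides $m$ because $C_v$ has a module of dimension \eqref{dimv}.

If $v\nmid p$ is finite then $E$ splits below $v$, so $\ind S_v=\ind R_v$. These places give \Tf.

If $v$ is real then $E$ is nonsplit below $v$, so $\ind S_v$ is $2$ when $R_v$ is split and $1$ otherwise. These places give \Ti, and complex places give no condition.
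\end{proof}

\subsection{Tate type}
\label{sec:tate}
This subsection only recalls Volkov's condition and matches it with ours. Assume $K/\Qp$ is tame, and let $D$ be a component of a $\Q$-pure module. Let $\phi$ be the image of a geometric Frobenius element and $\theta$ a generator of the cyclic group $\rho(I)$. The order $r$ of $\theta$ is prime to $p$, and $\phi^{-1}\theta\phi=\theta^p$. Let $s$ be the order of $p$ modulo $r$, and put
$$\varpi=\phi^s\in L,\qquad M=\Q[\varpi,\theta].$$
By \eqref{power}, $\varpi$ is a $p^s$-Weil number. Let $\sigma_p$ be the automorphism $x\mapsto\phi^{-1}x\phi$ of $M$.

The idempotents of $\Q[\theta]$ are fixed by $\theta\mapsto\theta^p$, hence central in $R$, so $\Q[\theta]$ is the $r$th cyclotomic field. We have $R=\sum_{0\leq i<s}\phi^iM$. On $\phi^iM$, left multiplication by $\theta$ agrees with right multiplication by $\theta^{p^i}$. These $s$ eigenvalues are distinct, so the sum is direct, $M$ is the centraliser of $\theta$, and $L=M^{\sigma_p}$. By Galois descent $M$ is the base change to $L$ of the cyclic extension $\Q[\theta]/\Q[\theta]^{\sigma_p}$. Consequently
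\begin{equation}
\label{cyclic}
R=(M/L,\sigma_p^{-1},\varpi),\qquad d=s,\qquad\dim_{K_0}D=m\dim_{\Q}M .
\end{equation}

Volkov's invariant $n(r;\varpi)$ is $1$ if $r\leq2$. If $r\geq3$ it is the least common multiple, over the places $v$ of $L$, of the integers
$$n_v=\begin{cases}
\text{the order of $\varpi$ in }L_v^{\times}/N_{M_v/L_v}(M_v^{\times}) & \text{if }v\mid r,\\
2 & \text{if $v$ is real, $s$ is even, and }\varpi=p^{s/2},\\
1 & \text{in all other cases.}
\end{cases}$$

\begin{defn}[\cite{Vo2} Def.4.5]
\label{tatedefn}
For tame $K$, the Weil representation of a $\Q$-pure module is of {\em Tate type} if the dimension of each component is a multiple of $n(r;\varpi)\dim_{\Q}M$.
\end{defn}

\begin{rem}
\label{fieldrem}
Our components are the $\Q$-elementary objects of~\cite{Vo2}, where $\varpi$ is called $\pi$ and $M$ is written $F(\zeta_r)$. Lemma~4.4 of the arXiv version asserts that $M$ is a field, and when it is, the above definition is exactly Volkov's. But $M$ can be a product of several copies of a field. For $p\equiv3\bmod4$ the matrices
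$$\theta=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad\phi=\begin{pmatrix}0&ip\\1&0\end{pmatrix}$$
define a representation of $W$ on $\Q(i)^2\simeq\Q^4$ with $R=\Mat_2(\Q(i))$ and $M=\Q(i)\times\Q(i)$. We have worded the definition so that it covers such components too.
\end{rem}

\begin{lem}
\label{tatelem}
Let $K/\Qp$ be tame. A $\Q$-pure module satisfying \Ti\ is of Tate type if and only if it satisfies \Tf.
\end{lem}

\begin{proof}
By \eqref{cyclic}, Tate type means that $n(r;\varpi)$ divides $m$ for each component. If $r\leq2$ then $R=L$ and both conditions are empty. Let $r\geq3$. At a finite place $v\nmid p$ the index of $R_v$ is the order of $\varpi$ modulo norms. This equals $n_v$ by definition if $v\mid r$. It also does if $v\nmid r$, for then $M_v/L_v$ is unramified and $\varpi$ is a unit at $v$. At a real place with $n_v=2$ the element $\varpi$ is positive, so $R_v$ is split and $n_v$ divides $m$ by \Ti.
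\end{proof}

\section{Representations arising from abelian varieties over $\Qp$}
\label{sec:local}

\subsection{Polarisations}
\label{sec:pol}
A {\em $\Q$-polarisation} of $A$ is a positive rational multiple of a polarisation. A sum of $\Q$-polarisations is again one, and so is the pullback $a^{\vee}\lambda a$ of a $\Q$-polarisation $\lambda$ by a quasi-isogeny $a$.

\begin{prop}
\label{polprop}
Let $D$ be a $(\varphi,G)$-module having a model, and $\beta:D^{\vee}\to D$ an antisymmetric isomorphism of $(\varphi,G)$-modules. Then $D$ has a model in which $\beta$ is induced by a $\Q$-polarisation.
\end{prop}

\begin{proof}
Start with any model $D=D(A)$. Let $X$ be the $\Qp$-vector space of antisymmetric morphisms of $\varphi$-modules $D^{\vee}\to D$, and $P\subset X$ the set of those induced by $\Q$-polarisations. By (K4) the $D(\mu)$ with $\mu\in\Hom^{\circ}(A,A^{\vee})$ symmetric are dense in $X$. If $\lambda$ is a polarisation, then $\mu+p^j\lambda$ is a $\Q$-polarisation for large $j$ and tends $p$-adically to $\mu$. So $P$ is dense in $X$.

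The group $\Gamma$ acts on $X$ by conjugation, and by \eqref{conj}
$$w\gamma w^{-1}=p^{\upsilon(w)}\rho(w)\,\gamma\,\rho(w)^{\vee}\qquad(\gamma\in X,\ w\in W).$$
As $\rho(w)$ is algebraic, this action preserves $P$. Averaging over $\Gamma$ is therefore a continuous operator on $X$ which preserves $P$ and fixes $\beta$. Hence there are $\Gamma$-invariant elements $\beta'\in P$ arbitrarily close to $\beta$.

Put $\alpha=\beta'\beta^{-1}$, an automorphism of the $(\varphi,G)$-module $D$. The antisymmetry of $\beta$ and $\beta'$ gives $\alpha\beta=\beta\alpha^{\vee}$. For $\beta'$ close enough to $\beta$ the binomial series converges to a square root $h\in\Qp[\alpha]$ of $\alpha$. Then $h\beta=\beta h^{\vee}$, whence
$$h\beta h^{\vee}=h^2\beta=\beta' .$$
Compose the identification $D=D(A)$ with $h$. This turns $\beta$ into $\beta'\in P$, and leaves each $\rho(w)$ unchanged because $h$ commutes with it.
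\end{proof}

\subsection{Lifting}
\label{sec:lift}

\begin{prop}
\label{liftprop}
Let $V$ be a representation of $G$ crystalline over $K$. Assume that $D=\D(V)$ has a model and satisfies $(3)$ and $(4)$. Then there are an abelian scheme $\cA$ over $O_K$ and a $G_K$-isomorphism $V\simeq V_p(\cA)$ which makes $\cA_k$ a model of $D$.
\end{prop}

\begin{proof}
Let $\xi:V\to V^*(1)$ be given by $(3)$. By proposition~\ref{polprop} there is a model $A$ with a $\Q$-polarisation $\lambda$ such that $\D(\xi)=D(\lambda)$. By $(4)$ and (K1) we can write $V=V_p(\cG)$ as a $G_K$-module, and $\xi$ comes from a quasi-isogeny from $\cG$ to its dual.

The identification $D(\cG_k)=D=D(A)$ comes from a quasi-isogeny $p^{-j}\psi$, where $\psi:A(p)\to\cG_k$ is an isogeny. Transport the model structure and $\lambda$ along $p^{-j}$ times the quotient map $A\to A/\ker\psi$. We may then assume that the identification comes from an isomorphism $A(p)\simeq\cG_k$. Now $\xi$ lifts $\lambda(p)$, since both induce the same map $D^{\vee}\to D$. After multiplying $\xi$ and $\lambda$ by a suitable positive integer, (K3) provides $\cA$.
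\end{proof}

\subsection{Galois descent}
\label{sec:desc}

\begin{prop}
\label{descprop}
Let $V$ be a representation of $G$ and $\cA$ an abelian scheme over $O_K$. Suppose given a $G_K$-isomorphism $V\simeq V_p(\cA)$ which makes $\cA_k$ a model of $\D(V)$. Then $V$ is the Tate module of an abelian variety over $\Qp$.
\end{prop}

\begin{proof}
Let $\cB$ be the Weil restriction of $\cA_K$ to $\Qp$. Then $\cB_K$ is the product of the $\Gamma$-conjugates of $\cA_K$, so it has good reduction. The Tate module of $\cB$ is the induced representation
$$V_p(\cB)=\{\,x:G\to V\mid x(hg)=h\,x(g)\text{ for }h\in G_K\,\},$$
with $G$ acting by right translation. The projection $\cB_K\to\cA_K$ induces $j:x\mapsto x(1)$. For $g\in G$ the $G_K$-linear map $j_g=gjg^{-1}:x\mapsto g\,x(g^{-1})$ depends only on the image of $g$ in $\Gamma$. These maps form an isomorphism
$$J=(j_g)_{g\in\Gamma}:\ V_p(\cB)\xrightarrow{\ \sim\ }\bigoplus_{g\in\Gamma}V=\Q[\Gamma]\otimes V,$$
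which is equivariant for the diagonal action of $G$ on the right-hand side.

Represent $g\in\Gamma$ by $w\in W$. By \eqref{conj},
$$\D(j_g)=w\,\D(j)\,w^{-1}=\rho_{\cB}(w)\,\D(j)\,\rho(w)^{-1}.$$
All three factors on the right are algebraic: the first by lemma~\ref{redlem}, the second by construction, and the third by hypothesis. So a multiple of $j_g$ comes from a morphism of $p$-divisible groups over $O_K$, by (K1), whose reduction comes from a morphism of abelian varieties. By (K3), $j_g$ lies in $\Hom^{\circ}(\cB_K,\cA_K)$. Hence $J$ is induced by a quasi-isogeny $\cB_K\to\prod_{g\in\Gamma}\cA_K$.

Let $\varepsilon$ be the $\Gamma$-equivariant projector of $\Q[\Gamma]$ onto its invariant line. Being a rational matrix, it acts on $\prod_{g}\cA_K$ up to isogeny. Thus $J^{-1}\varepsilon J$ is an idempotent of $\End^{\circ}(\cB_K)$. On $V_p(\cB)$ it commutes with $G$, so it is defined over $\Qp$, and its image is isomorphic to $V$. The abelian subvariety of $\cB$ that it cuts out has Tate module $V$.
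\end{proof}

\subsection{The main theorem}
\label{sec:thm}
Conditions $(1)$ to $(4)$ are those of the introduction. For arbitrary $K$ we also consider
\begin{itemize}
\item[$(2^*)$] The character of $\Delta$ is $\Q$-valued, and \Tf\ holds.
\end{itemize}
By \eqref{power}, a module satisfying $(1)$ and having a $\Q$-valued character is $\Q$-pure. So $(2)$ and $(2^*)$ make sense in the presence of $(1)$.

\begin{thm}
\label{mainthm}
Let $p$ be any prime, $K/\Qp$ a finite Galois extension, and $V\neq0$ a $p$-adic representation of $G$ crystalline over $K$. Then the following two statements are equivalent:
\begin{itemize}
\item[(i)] $V$ is the Tate module of an abelian variety over $\Qp$
\item[(ii)] $(1)$, $(2^*)$, $(3)$, and $(4)$ hold for $\D(V)$.
\end{itemize}
If $K/\Qp$ is tame they are also equivalent to
\begin{itemize}
\item[(iii)] $(1)$, $(2)$, $(3)$, and $(4)$ hold for $\D(V)$.
\end{itemize}
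Moreover \textup{(i)} implies $(1)$ for every choice of geometric Frobenius element.
\end{thm}

\begin{proof}
Put $D=\D(V)$ and assume (i). By (K2) and lemma~\ref{redlem}, $D$ has a model. By theorem~\ref{modelthm} it is $\Q$-pure and satisfies $(2^*)$. The Weil pairing of a polarisation gives $(3)$. By (K1) the jumps lie in $\{0,1\}$, and both occur because the pairing exchanges them; this is $(4)$. Let $\phi$ be the image of any geometric Frobenius element. By \eqref{power} it is semisimple and its eigenvalues are $p$-Weil numbers. Its powers have rational traces, so its characteristic polynomial lies in $\Z[X]$. Finally $\phi$ multiplies the pairing by $p$, so its eigenspace for $\sqrt p$ is symplectic and has even dimension. This proves $(1)$.

Assume (ii). Then $D$ is $\Q$-pure and satisfies \Ti\ by lemma~\ref{reallem}, so it has a model by theorem~\ref{modelthm}. Propositions~\ref{liftprop} and~\ref{descprop} give (i).

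For tame $K$, lemmas~\ref{reallem} and~\ref{tatelem} show that (ii) and (iii) are equivalent.
\end{proof}

\begin{rem}
In \cite{Vo2} \S5.4, condition $(1)$ is phrased with the restriction $\varphi_0$ of $\varphi$ to the invariants of a complement $\langle\omega\rangle$ of the inertia subgroup in $\Gamma$, where $\omega$ lifts $\sigma$. The $K_0$-linear extension of $\varphi_0$ is $\omega^{-1}\varphi$, which is the image of a geometric Frobenius element. So theorem~\ref{mainthm} covers that formulation as well.
\end{rem}

\end{document}
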